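# On the spectrum of periodic arrays of Aharonov–Bohm solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle in a plane pierced by a periodic array of Aharonov–Bohm solenoids. The flux per cell may be rational or irrational. We prove that the spinless Hamiltonian has no eigenvalues, whatever bounded periodic potential is added, and that the zero modes are the only bound states of the Pauli operator. In a uniform background field we determine all eigenvalues, which form an explicit finite set of Landau levels. For a large class of periodic background fields and potentials of any strength, one solenoid per cell leaves at most finitely many eigenvalues. For rational flux the rest of the spectrum is absolutely continuous.

## I. Introduction

Our aim is to find the bound states of a periodic system of Aharonov–Bohm (AB) solenoids. Geyler and Šťovíček [1] computed the Green function of the Pauli operator with two solenoids and named its spectral analysis as the next task. For finitely many solenoids there is now a developed spectral and scattering theory [2–4]. Infinite arrays are less well understood. The Pauli operator of a periodic array has infinitely many zero modes [5–7], whereas the spinless Hamiltonian has none [8]. On some periodic graphs, AB interference makes every spectral band flat [9]. One would like to know whether an array of solenoids can also bind a particle at positive energy.

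The closest earlier results are due to Mine and Nomura [10, 11], who considered a lattice of solenoids in a uniform field. They gave a sufficient condition for each Landau level to be an eigenvalue and proved its necessity for the lowest level. At the corresponding threshold fluxes they obtained absolute continuity near the first two levels.

The general theory of periodic operators does not settle the question. The method of Thomas [12], as extended to magnetic operators in Refs. 13 and 14, needs a periodic vector potential much more regular than the AB potential. For a nonzero mean field the problem is delicate even with smooth coefficients. Klopp [15] proved absolute continuity for generic potentials at rational flux, while Danilov [16] found nonconstant potentials for which a Landau level remains an eigenvalue. At irrational flux there is no Bloch decomposition.

We first show that an array without background field has no eigenvalues, for any periodic arrangement, any noninteger fluxes and any bounded periodic potential. This remains true in a sharp range of background fields. We then treat stronger fields. In particular, the condition of Mine and Nomura is necessary for every Landau level, and no other energy is an eigenvalue. None of these statements involves an arithmetic condition on the flux.

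The proof uses the singularities. A solution growing like $e^{\tau x}$, with $\tau$ large, splits into an almost holomorphic and an almost antiholomorphic wave, and the solenoids couple the two. For suitable $\tau$ the residues of the product of one amplitude with the conjugate of the other all lie in one half-plane. The residue theorem then forces both waves to vanish. This gives a Carleman estimate with a linear weight. A determinant argument, in the spirit of Craig and Simon [17], replaces Bloch theory. For strong fields we also use Laplace transformations, as Novikov and Veselov did for magnetic operators [18], and an ansatz modeled on the uniform theory of edge diffraction [19].

Section II contains the definitions and the main results. Section III treats boundary values at the vortices, and Section IV proves the Carleman estimate. Its spectral consequences are drawn in Section V. Section VI deals with strong fields, and Section VII completes the proofs.

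## II. Preliminaries. The Hamiltonian of a periodic array

We identify the plane with $\mathbb C$ and write $z=x+iy$. Let $\Lambda$ be a lattice with cell $\Omega$, and let $S$ be a $\Lambda$-invariant set of vortices with $N$ points per cell, $1\le N<\infty$. The fluxes $\alpha_s\in(0,1)$, $s\in S$, and the real background field $b\in L^\infty$ are $\Lambda$-periodic. Put
$$
\Phi=\frac1{2\pi}\int_\Omega b+\sum_{s\in S/\Lambda}\alpha_s,\qquad \delta=\min_s\min\{\alpha_s,1-\alpha_s\},\qquad d(z)=\operatorname{dist}(z,S).
$$
Choose a real $\varphi$ such that
$$
\Delta\varphi=b+2\pi\sum_s\alpha_s\delta_s,\qquad \varphi-\frac{\pi\Phi}{2|\Omega|}|z|^2\ \text{ is periodic},
$$
where $\delta_s$ is the Dirac mass at $s$. Set $A=(-\partial_y\varphi,\partial_x\varphi)$ and $\nabla_A=\nabla-iA$. Let $\mathcal F$ be the closure of $C_c^\infty(\mathbb C\setminus S)$ in the norm $\|v\|+\|\nabla_Av\|$. The spinless AB Hamiltonian $H_0$ is the operator of the form $\|\nabla_Av\|^2$ on $\mathcal F$. We write $H=H_0+V$, with $V$ real and bounded.

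On $\mathbb C\setminus S$ define $D=e^{\varphi}\partial e^{-\varphi}$ and $\bar D=e^{-\varphi}\bar\partial e^{\varphi}$. Then
$$
H_0=-4D\bar D+b=-4\bar DD-b, \tag{1}
$$
and for $v\in\mathcal F$,
$$
\|\nabla_Av\|^2=4\|\bar Dv\|^2+\int b|v|^2=4\|Dv\|^2-\int b|v|^2. \tag{2}
$$
As in Ref. 1, the components $H^+$ and $H^-$ of the Pauli operator are given by the forms $4\|\bar Dv\|^2$ and $4\|Dv\|^2$ on their maximal domains. The maximal $\bar D$ is $-(D|_{\mathcal F})^*$, and similarly for $D$. The polar decomposition therefore shows that
$$
H^\pm\ \text{and}\ H_0\pm b\ \text{are unitarily equivalent off their kernels.} \tag{3}
$$

Put $\psi=\pi N|z|^2/(2|\Omega|)$. Let $\Sigma$ be an entire function with simple zeros exactly on $S$ such that $|\Sigma|e^{-\psi}$ is periodic. The antiunitary map $v\mapsto\bar v\,\Sigma/|\Sigma|$ replaces $\varphi$ by $\log|\Sigma|-\varphi$, interchanges $D$ and $\bar D$, and acts on the parameters by
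$$
(b,\alpha_s,\Phi)\mapsto(-b,\,1-\alpha_s,\,N-\Phi). \tag{4}
$$
It is thus enough to consider $\Phi>0$.

Fix $\rho_0$ so that the discs of radius $4\rho_0$ around the vortices are disjoint. In such a disc we use the *local gauge*. We move $s$ to the origin, write $z=re^{i\theta}$, and remove an affine part of $\varphi$ by a gauge factor equal to $1$ at $s$. Then
$$
\varphi=\alpha\log r+\varphi_s,\qquad \alpha=\alpha_s,\quad \varphi_s\in C^1,\quad \varphi_s(0)=0,
$$
where $\varphi_s$ depends only on $s$ modulo $\Lambda$. Local estimates are consequently uniform in $s$. Fourier expansion on circles gives the magnetic Hardy inequality [20]
$$
\|v/d\|\le C\|v\|_{\mathcal F}. \tag{5}
$$

For smooth $b,V$ and real $E$, define the Laplace invariants
$$
W_0=b+V-E,\qquad W_{j+1}=W_j+2b-\Delta\log|W_0\cdots W_j|. \tag{6}
$$
The function $W_{j+1}$ is defined near $S$ provided that its predecessors do not vanish on $S$.

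**Theorem 1.** *Let $V$ be $\Lambda$-periodic.*

*(i) If $0\le\Phi\le N$, and in particular if $b=0$, then $H$ has no eigenvalues.*

*(ii) Let $mN<\Phi\le(m+1)N$ with an integer $m\ge1$. Let $b$ and $V$ be smooth, and real analytic near $S$. Suppose that $W_0,\dots,W_{m-1}$ do not vanish on $S$ and that their product has the same sign at all points of $S$. Then $E$ is not an eigenvalue of $H$.*

*(iii) If $\Phi$ is rational, the eigenvalues of $H$ form a discrete set and the singular continuous spectrum is empty. In case (i) the spectrum is then purely absolutely continuous.*

The range in (i) is sharp. If $\Phi>N$ and $V=-b$, then $e^{-\varphi}\Sigma$ is an eigenfunction, and the case $\Phi<0$ follows from (4).

**Corollary 2.** *Let $b$ and $V$ be periodic, smooth, and real analytic near $S$. For every $\Phi$ the set of eigenvalues of $H$ is bounded. It is finite if $N=1$ or if $\Phi$ is rational.*

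**Corollary 3.** *Let $b\ge0$ be constant. The eigenvalues of $H_0$ are exactly the numbers*
$$
(2j+1)b,\qquad j=0,1,2,\dots,\quad (j+1)N<\Phi .
$$
*The nonzero eigenvalues of $H^\pm$ are the numbers $2jb$, $j\ge1$, with $jN<\Phi$ for $H^+$ and $(j+1)N<\Phi$ for $H^-$. For rational $\Phi$ the remaining spectrum of all three operators is absolutely continuous.*

## III. Boundary values at the vortices

Let $\eta_0$ be a smooth radial cutoff equal to $1$ for $r\le\rho_0$ and to $0$ for $r\ge2\rho_0$. The first lemma is a version of the usual description of maximal domains (compare Ref. 1).

**Lemma 4.** *Suppose that $f,g,\bar Df,Dg\in L^2$. There are unique decompositions*
$$
f=f^0+\sum_sf_s\,\eta_0e^{-\varphi},\qquad g=g^0+\sum_sg_s\,\eta_0\,e^{\varphi}/\bar z,\qquad f^0,g^0\in\mathcal F,
$$
*in which each summand is written in its local gauge. They satisfy*
$$
\|f^0\|_{\mathcal F}^2+\sum_s|f_s|^2\le C\big(\|f\|^2+\|\bar Df\|^2\big)
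$$
*and the analogous bound for $g$. Moreover,*
$$
\int\big(\bar g\,\bar Df+f\,\overline{Dg}\big)=-\pi\sum_sf_s\bar g_s. \tag{7}
$$

*Proof.* Away from $S$ the assertion about $f$ follows from (2) by localization and mollification. We may therefore assume that $f$ is supported in one disc. After multiplication by the Lipschitz function $e^{\varphi_s}$ we may also assume $\varphi=\alpha\log r$.

The angular Fourier coefficients obey $\hat f_k'-(k-\alpha)\hat f_k/r=h_k$, where $\sum\|h_k\|^2\le C\|\bar Df\|^2$ in the norm of $L^2(r\,dr)$. Hence
$$
\hat f_k=c_kr^{k-\alpha}+r^{k-\alpha}\int_{r_k}^r t^{\alpha-k}h_k(t)\,dt,
$$
with $r_k=\infty$ for $k\ge1$ and $r_k=0$ for $k\le0$. By the one-dimensional Hardy inequality, the second term divided by $r$ has norm at most $\|h_k\|/|k-\alpha|$. Compact support gives $c_k=0$ for $k\ge1$, and square integrability gives $c_k=0$ for $k\le-1$. Also $|c_0|\le C\|h_0\|$.

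Thus both the gradient of $f-c_0\eta_0r^{-\alpha}$ and its quotient by $r$ have norm at most $C\|\bar Df\|$. Such a function is a limit in $\mathcal F$ of functions vanishing near the origin. Uniqueness follows from (5), and the assertion about $g$ follows from (4).

The integrand in (7) is $\bar\partial(f\bar g)$. Its integral vanishes if $f$ or $g$ lies in $\mathcal F$. The singular terms at $s$ contribute $f_s\bar g_s\int z^{-1}\bar\partial(\eta_0^2)=-\pi f_s\bar g_s$. ∎

**Lemma 5.** *If $0<\Phi<N$, then $\|v\|\le C\|Dv\|$ and $\|v\|\le C\|\bar Dv\|$ for all $v\in\mathcal F$.*

*Proof.* By (4) it suffices to prove the first inequality. Let $v\in C_c^\infty(\mathbb C\setminus S)$, $U=e^{-\varphi}\bar v$ and $\beta=\pi\Phi/(2|\Omega|)>0$. The Cauchy formula gives
$$
U(z)=\frac1\pi\int\frac{e^{2\beta\bar z(\zeta-z)}}{z-\zeta}\,\bar\partial U(\zeta)\,d^2\zeta .
$$
It follows that $p|v|\le k*(p|Dv|)$, where $p=e^{\beta|z|^2-\varphi}$ and $k=e^{-\beta|z|^2}/(\pi|z|)$. The function $p$ is periodic, has a positive lower bound, and lies in $L^q_{\rm loc}$ for some $q>2$. The $L^{q'}$ norms of $k$ over the cells are summable, because $q'<2$. The claim follows from the Hölder and Young inequalities, applied cell by cell. ∎

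The next lemma is the residue argument mentioned in the Introduction.

**Lemma 6.** *Let $0<\Phi<N$ and $M\ge1$. Suppose that $M^{-1}\le\lambda_s\le M$, $|\omega_s|=1$ and $\operatorname{Re}\omega_s\ge\frac12$ for all $s$. For $f,g$ as in Lemma 4 put $e_s=\lambda_s^{1/2}f_s+\lambda_s^{-1/2}\omega_sg_s$. Then*
$$
\|f\|+\|g\|\le CM\big(\|\bar Df\|+\|Dg\|\big)+CM^{1/2}\|e\|_{\ell^2},
$$
*with $C$ independent of $M$, $\lambda_s$ and $\omega_s$.*

*Proof.* Write $\mathcal X=\|f\|+\|g\|$ and $\mathcal Y=\|\bar Df\|+\|Dg\|$. Put $p=\lambda_s^{1/2}f_s$ and $q=\lambda_s^{-1/2}g_s$. Since $p=e_s-\omega_sq$, we have $-\operatorname{Re}p\bar q\ge\frac14|q|^2-|e_s|^2$. Therefore
$$
M^{-1}\big(|f_s|^2+|g_s|^2\big)\le|p|^2+|q|^2\le-12\operatorname{Re}f_s\bar g_s+14|e_s|^2 .
$$
We sum over $s$ and use (7). Lemma 5, applied to $f^0$ and $g^0$, then gives
$$
\mathcal X^2\le C\mathcal Y^2+C\sum_s\big(|f_s|^2+|g_s|^2\big)\le C\big(\mathcal Y^2+M\mathcal X\mathcal Y+M\|e\|^2\big).
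$$
This implies the assertion. ∎

## IV. A Carleman estimate

Rotate the plane so that $\Lambda$ contains a nonzero real vector. Then $\operatorname{Im}\Lambda=c\mathbb Z$ for some $c>0$. We call $\tau\in(2\pi/c)\mathbb Z$ *resonant* if
$$
\omega_s=e^{2i\tau\operatorname{Im}s}\quad\text{satisfies}\quad\operatorname{Re}\omega_s\ge\tfrac12\quad\text{for all }s\in S .
$$
These are only $N$ conditions. Every orbit of a torus rotation is uniformly recurrent, so the resonant numbers have bounded gaps in $\mathbb R$.

**Proposition 7.** *Let $0<\Phi<N$. For all resonant $\tau$ with $|\tau|$ large and all compactly supported $u\in\operatorname{Dom}H_0$,*
$$
|\tau|^{2\delta}\,\|e^{\tau x}u\|\le C\,\|e^{\tau x}H_0u\|. \tag{8}
$$

*Proof.* A rotation by $\pi$ reduces the claim to $\tau>0$. Set
$$
w=e^{\tau x}u,\qquad f=e^{\tau z}Du,\qquad g=e^{\tau\bar z}\bar Du,
$$
and let $\mathcal X,\mathcal Y$ be as in the last proof. By (1),
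$$
\mathcal Y\le C\big(\|e^{\tau x}H_0u\|+\|w\|\big). \tag{9}
$$
The identity $\int\partial_x|w|^2=0$ gives
$$
\tau\|w\|\le\|e^{\tau x}\nabla_Au\|\le C\mathcal X. \tag{10}
$$
Hence $\|w\|_{\mathcal F}\le C\mathcal X$.

In the local gauge and coordinate at $s$, put $u_s=e^{\tau s}u$. Then $Du_s=e^{-\tau z}f$, $\bar Du_s=\omega_se^{-\tau\bar z}g$ and $|u_s|=e^{-\tau x}|w|$. The radial component of $A$ is bounded, so
$$
\partial_ru_s=e^{i\theta}Du_s+e^{-i\theta}\bar Du_s+O(|u_s|).
$$
Insert the decompositions of Lemma 4 and apply (5) to $f^0$, $g^0$ and $w$. For $r<2\rho_0$ we obtain
$$
\partial_r(\eta_0u_s)=f_s\,e^{i\theta}r^{-\alpha}e^{-\tau z}+\omega_sg_s\,r^{\alpha-1}e^{-\tau\bar z}+r\,e^{-\tau x}R_s,\qquad \sum_s\|R_s\|^2\le C(\mathcal X+\mathcal Y)^2 .
$$
The right side is integrable along almost every ray. Since $u_s/r\in L^2$, the limit of $u_s$ at the origin along almost every ray is zero. The integral of the left side along such a ray therefore vanishes.

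For $|\theta|<\pi/4$, the first two terms on the right have the following integral over $(0,\infty)$:
$$
e^{i\alpha\theta}\big(\Gamma(1-\alpha)\tau^{\alpha-1}f_s+\Gamma(\alpha)\tau^{-\alpha}\omega_sg_s\big).
$$
The contribution of $r>2\rho_0$ is exponentially small. We take absolute values and average over these angles. The $L^2$ norm of $e^{-\tau x}$ over the sector is $C/\tau$, whence
$$
\big|\Gamma(1-\alpha)\tau^{\alpha-1}f_s+\Gamma(\alpha)\tau^{-\alpha}\omega_sg_s\big|\le C\tau^{-1}\big(\|R_s\|+|f_s|+|g_s|\big).
$$
Lemma 6 thus applies with
$$
\lambda_s=\frac{\Gamma(1-\alpha_s)}{\Gamma(\alpha_s)}\tau^{2\alpha_s-1},\qquad M=C\tau^{1-2\delta},\qquad \|e\|\le C\tau^{-1/2}(\mathcal X+\mathcal Y).
$$
It yields $\mathcal X\le C\tau^{1-2\delta}\mathcal Y+C\tau^{-\delta}(\mathcal X+\mathcal Y)$. For large $\tau$ this means $\mathcal X\le C\tau^{1-2\delta}\mathcal Y$. Together with (9) and (10), it proves (8). ∎

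*Remark.* An estimate such as (8) extends by cutoff to every $u\in\operatorname{Dom}H_0$ with $e^{\tau x}u,\ e^{\tau x}H_0u\in L^2$. Indeed, the Caccioppoli inequality then gives $e^{\tau x}\nabla_Au\in L^2$.

## V. The density of states

We now show that a single weighted estimate, with any constant, excludes a flat band. Let $\chi=\chi_\ell$ be the indicator of the square $[-\ell/2,\ell/2]^2$.

**Proposition 8.** *Let $\Phi$ be arbitrary, and let $V$ be real and bounded. Suppose that for some real $E$ and $\tau$,*
$$
\|e^{\tau x}u\|\le C\|e^{\tau x}(H-E)u\| \tag{11}
$$
*for all compactly supported $u\in\operatorname{Dom}H$. Then, for small $\varepsilon>0$,*
$$
\limsup_{\ell\to\infty}\ \ell^{-2}\operatorname{Tr}\big(\chi\,\mathbf 1_{[E-\varepsilon,E+\varepsilon]}(H)\,\chi\big)\le\frac{C'}{\log(1/\varepsilon)}. \tag{12}
$$
*If $V$ is $\Lambda$-periodic, then $E$ is not an eigenvalue.*

*Proof.* Constants in this proof may depend on $\tau$ but not on $\ell$ or $\varepsilon$. Take $a$ large and put
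$$
R=(E+a)(H+a)^{-1},\qquad K=R^2 .
$$
A subscript $\tau$ denotes conjugation, as in $K_\tau=e^{\tau x}Ke^{-\tau x}$. The diamagnetic inequality [8] states that
$$
|(H+a)^{-1}v|\le(-\Delta+a-\|V\|_\infty)^{-1}|v| .
$$
Hence the kernels of $R_\tau$ and $K_\tau$ are bounded by $k(z-z')$, where $k\in L^1$ and $\int(1+|z|)k^2<\infty$. In the trace and Hilbert–Schmidt norms this gives
$$
\|\chi K_\tau\chi\|_1\le C\ell^2,\qquad \|(1-\chi)K_\tau\chi\|_2^2\le C\ell, \tag{13}
$$
and the same bounds hold for $K$.

For compactly supported $v$, apply (11) to $u=Re^{-\tau x}v$. We get $\|R_\tau v\|\le C\|(I-R_\tau)v\|$, so $I-R_\tau$ is bounded below. The operator $I+R_\tau$ has the bounded inverse $I-(E+a)\big((H+E+2a)^{-1}\big)_\tau$. Thus $\|(I-K_\tau)v\|\ge c_0\|v\|$ for some $c_0>0$. By (13), there is an integer $n\le C\ell$ such that
$$
\|(I-\chi K_\tau\chi)v\|\ge\tfrac12c_0\|v\|
$$
on a subspace of $\operatorname{Ran}\chi$ of codimension at most $n$.

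Divide the square into equal small squares, and let $\Pi$ project onto the corresponding step functions. On $\operatorname{Ran}\Pi$ consider the matrices
$$
T=I-\Pi K\Pi,\qquad Z=\Pi e^{\tau x}\Pi,\qquad T'=ZTZ^{-1}.
$$
As the mesh tends to zero, $I-T\to\chi K\chi$ and $I-T'\to\chi K_\tau\chi$ in trace norm. For a fine mesh, $T'$ therefore has at most $n$ singular values below $c_0/4$. Moreover, the singular values $\sigma_j$ of either matrix satisfy $\sum|\sigma_j-1|\le C\ell^2$.

Let $\pi_n(T)$ be the product of all singular values of $T$ except the $n$ smallest. The last two facts give $\pi_n(T')\ge e^{-C\ell^2}$. For invertible $T$ we have $\pi_n(T)=|\det T|\,\|\wedge^nT^{-1}\|$, and $\det T=\det T'$. Consequently
$$
\pi_n(T')\le\big(\|Z\|\,\|Z^{-1}\|\big)^n\pi_n(T)\le e^{n|\tau|\ell}\,\pi_n(T).
$$
By continuity this also holds for singular $T$. Hence $\pi_n(T)\ge e^{-C\ell^2}$.

If $T$ has $\nu\ge n$ singular values below $\varepsilon$, then $\pi_n(T)\le\varepsilon^{\nu-n}e^{C\ell^2}$. Letting the mesh tend to zero, we conclude that $K_\ell=\chi K\chi$ has at most
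$$
C\ell+C\ell^2/\log(1/\varepsilon) \tag{14}
$$
eigenvalues in $(1-\varepsilon,1+\varepsilon)$.

For a polynomial $h$, the second bound in (13) implies
$$
\operatorname{Tr}K_\ell h(K_\ell)-\operatorname{Tr}\chi Kh(K)\chi=O(\ell).
$$
Since $K\ge0$, each trace is at most $C\ell^2\sup_{[0,\|K\|]}|h|$ in modulus. The difference is therefore $o(\ell^2)$ for every continuous $h$. Taking a bump function of width $C\varepsilon$ around $1$, we obtain (12) from (14).

If $V$ is periodic, an eigenprojection commutes with the magnetic translations. Its trace over each cell is then the same positive number, which contradicts (12). ∎

Before turning to strong fields we record a consequence for nonperiodic potentials.

**Corollary 9.** *Let $0<\Phi<N$, and let $V$ be any bounded function.*

*(i) If $V$ is real, then (11), with a suitable $\tau$, and (12) hold for every real $E$.*

*(ii) For real or complex $V$, put $\gamma=C(1+\|V\|_\infty^{1/(2\delta)})$, where $C$ is large and independent of $V$. If $u\in\operatorname{Dom}H_0$, $(H_0+V)u=0$ and $e^{\gamma|z|}u\in L^2$, then $u=0$.*

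*Proof.* Choose a resonant $\tau$ so large that $V-E$, respectively $V$, can be absorbed by the left side of (8). In (ii) we can take $\tau\le\gamma$, since the resonant numbers have bounded gaps. ∎

*Remark.* Part (i) is an AB counterpart of the theorem of Bourgain and Klein [21] on the density of states. Part (ii) is the property conjectured by Landis for $-\Delta+V$. Without solenoids it fails for complex $V$, by Meshkov's example [22].

## VI. Strong fields

In this section the hypotheses of Theorem 1(ii) are in force and $\tau\to+\infty$. The coupling between the two waves is now much weaker. Put
$$
h_j=W_j/4,\qquad \mathfrak h=h_0\cdots h_{m-1},\qquad t=\tau^{-4m},
$$
and at a vortex $s$ put
$$
\mu=m+1-\alpha_s,\qquad \kappa_s=-\frac{\Gamma(\mu)}{\Gamma(1-\mu)}\,\mathfrak h(s)\,\tau^{2\alpha_s-1}.
$$
The sign of $\Gamma(1-\mu)$ is $(-1)^m$, so all the $\kappa_s$ have the same sign.

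We first construct approximate solutions in the local gauge. Below, $X$ and $Y$ denote bounded holomorphic functions on $|z|<\rho$.

**Lemma 10.** *Let $\rho$ be small and $J$ arbitrary. There are functions $\Psi$ on $r<\rho/2$, locally in $\operatorname{Dom}H$, such that*
$$
e^{\tau x}\Psi=O(\tau^C),\qquad e^{\tau x}(H-E)\Psi=O(\tau^{-J})
$$
*uniformly. On $\rho/5<r<\rho/2$ they have the form*
$$
\Psi=e^{-\tau z}P+t\,e^{-\tau\bar z}Q+O(\tau^{-J}e^{-\tau x}),
$$
*with the same bound on the gradient of the remainder. Each of the following pairs $(P,Q)$ can be realized.*

*(a) $P=e^{-\varphi}z^mX+O(\tau^{-1})$ and $Q=\kappa_s\big(e^\varphi\,\overline{z^{-m-1}Y}+O(\tau^{-1})\big)$, for certain $X,Y$ with $X(0)=Y(0)=1$.*

*(b) $P=e^{-\varphi}z^{m+1}X+O(\tau^{-1})$ and $Q=O(\tau^{-1})$, for any $X$.*

*(c) $P=O(\tau^{-1})$ and $Q=e^\varphi\,\overline{z^{-m}Y}+O(\tau^{-1})$, for any $Y$.*

*The bounds in (a)–(c) hold with all derivatives. All bounds are uniform for $X,Y$ in bounded sets.*

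*Proof.* We work with the multivalued function $e^{-i\alpha\theta}\Psi$, on which $D=\partial-\partial\varphi_s$ and $\bar D=\bar\partial+\bar\partial\varphi_s$. Regard $z,\bar z$ as independent variables, and let $\mathcal O$ be the space of functions holomorphic for $|z|,|\bar z|<\rho$. For small $\rho$, the functions $\varphi_s$ and $h_j^{\pm1}$, $j<m$, are holomorphic on a larger bidisc.

*Laplace transformations.* Put $\bar D_0=\bar D$, $\bar D_{j+1}=h_j\bar D_jh_j^{-1}$ and $L_j=D\bar D_j-h_j$. Then $H-E=-4L_0$. The recursion (6) says precisely that $L_{j+1}=\bar D_{j+1}D-h_j$. Hence $v_j=h_j^{-1}Dv_{j+1}$ satisfies
$$
L_jv_j=D\big(h_j^{-1}L_{j+1}v_{j+1}\big),\qquad \bar D_jv_j=v_{j+1}+h_j^{-1}L_{j+1}v_{j+1}. \tag{15}
$$
We shall solve $L_mv_m\approx0$ and descend to $v_0$.

*The ansatz.* Let
$$
\gamma_a(\zeta)=\zeta^ae^{-\zeta}\sum_{k\ge0}\frac{\zeta^k}{\Gamma(a+k+1)}
$$
be the normalized incomplete gamma function. It satisfies $\gamma_a'(\zeta)=\zeta^{a-1}e^{-\zeta}/\Gamma(a)$ and, by Ref. 23, §8.11,
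$$
1-\gamma_a(\zeta)\sim\zeta^{a-1}e^{-\zeta}\sum_{k\ge0}\frac{\zeta^{-k}}{\Gamma(a-k)},\qquad \zeta\to\infty,\quad|\arg\zeta|\le\tfrac54\pi. \tag{16}
$$
Put
$$
\Theta=\gamma_\mu(\tau z)-\gamma_{1-\mu}(\tau\bar z),\qquad v_m=w\,\Theta+p\,z\,\partial\Theta+q\,\bar z\,\bar\partial\Theta .
$$
Using the two factorizations of $L_m$, one finds
$$
\begin{aligned}
L_mv_m=\Theta\,L_mw&+\partial\Theta\,\big[\bar D_mw+(\mu-\tau z)\bar D_mp+zL_mp\big]\\
&+\bar\partial\Theta\,\big[Dw+(1-\mu-\tau\bar z)Dq+\bar zL_mq\big].
\end{aligned}
$$
We expand $w,p,q$ in powers $\tau^{-k}$, $k\ge0$, with coefficients $w_k,p_k,q_k\in\mathcal O$. We require $\bar D_mp_0=Dq_0=0$, $L_mw_k=0$, and
$$
\begin{aligned}
z\,\bar D_mp_{k+1}&=\bar D_m(w_k+\mu p_k)+zL_mp_k,\\
\bar z\,Dq_{k+1}&=D\big(w_k+(1-\mu)q_k\big)+\bar zL_mq_k .
\end{aligned} \tag{17}
$$

Suppose that $p_k,q_k$ are known. The right sides of (17) must vanish on $z=0$ and on $\bar z=0$, respectively. These conditions are first order ordinary differential equations for $w_k$ on the two axes, and $w_k(0)$ is free. The Goursat problem for $L_mw_k=0$ with these values on the axes is solved in $\mathcal O$ by Picard iteration. Then $p_{k+1},q_{k+1}$ are obtained by division and integration. Each step is linear and continuous in the data.

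*Behavior at the vortex.* Truncate the series at a large order $J'$. By (17),
$$
L_mv_m=z^\mu e^{-\tau z}R_1+\bar z^{1-\mu}e^{-\tau\bar z}R_2,
$$
where $R_i=O(\tau^{C-J'})$ in $\mathcal O$, with $C$ independent of $J'$. For $a\notin\mathbb Z$ we have
$$
L_m(\bar z^ae^{-\tau\bar z}\tilde q)=\bar z^{a-1}e^{-\tau\bar z}\big[aD\tilde q+\bar z(L_m-\tau D)\tilde q\big].
$$
By adding $m$ such terms to $v_m$, with $a=2-\mu,\dots,m+1-\mu$ and $\tilde q=O(\tau^{C-J'})$, we raise the power of $\bar z$ in the error from $1-\mu$ to $\alpha$. Now (15) gives, with new $R_i=O(\tau^{C-J'})$,
$$
L_jv_j=z^{j+1-\alpha}e^{-\tau z}R_1+\bar z^{\alpha}e^{-\tau\bar z}R_2,\qquad 0\le j\le m. \tag{18}
$$

We claim that $v_j\in z^{j+1-\alpha}\mathcal O+\bar z^{\alpha-j}\mathcal O$. This is clear for $j=m$. Suppose that it holds for some $j\ge1$, with second component $\bar z^{\alpha-j}U$. The two components are distinguished by their monodromy in $z$ alone. So (18) implies
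$$
\bar z^{\alpha-j-1}\big[(\alpha-j)DU+\bar zL_jU\big]\in\bar z^\alpha\mathcal O .
$$
Thus $DU\in\bar z\mathcal O$, which proves the claim for $j-1$.

In particular $\Psi=e^{i\alpha\theta}v_0$ lies locally in $\mathcal F$. By (18) it lies locally in $\operatorname{Dom}H$ and has the required error. The polynomial bound on $e^{\tau x}\Psi$ follows from (16) for $r\ge1/\tau$. For $r\le1/\tau$ it follows from the maximum principle, applied to the two holomorphic coefficients on the bidisc of radius $2/\tau$.

*Behavior on the annulus.* By (16), for $|\theta|\le\pi$,
$$
v_m\sim e^{-\tau z}\frac{(\tau z)^\mu}{\Gamma(\mu)}\,\mathcal P-e^{-\tau\bar z}\frac{(\tau\bar z)^{1-\mu}}{\Gamma(1-\mu)}\,\mathcal Q,
$$
where $\mathcal P,\mathcal Q$ are series in $\tau^{-1}$ with single-valued coefficients:
$$
\mathcal P=p_0+\tau^{-1}(p_1-w_0/z)+\cdots,\qquad \mathcal Q=q_0+\tau^{-1}(q_1-w_0/\bar z)+\cdots .
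$$
Passing from $v_{j+1}$ to $v_j$ multiplies the leading coefficient of $e^{-\tau z}$ by $-\tau/h_j$. The second identity in (15) holds separately for the coefficients of the two exponentials, because their ratio oscillates. Together with (18), it shows that the leading coefficient of $e^{-\tau\bar z}$ is divided by $-\tau$.

Divide $\Psi$ by $(-1)^m\tau^{\mu+m}/\Gamma(\mu)$. The leading terms of $P$ and $Q$ are then those of
$$
r^{-\alpha}z^{m+1}\,\mathcal P/\mathfrak h\qquad\text{and}\qquad \kappa_s\,r^\alpha\bar z^{-m}\,\mathcal Q/\mathfrak h(s).
$$
Note that $\operatorname{Ker}\bar D_m$ consists of $\mathfrak he^{-\varphi_s}$ times holomorphic functions, and $\operatorname{Ker}D$ of $e^{\varphi_s}$ times antiholomorphic ones.

For (a), take $p_0=q_0=0$ and $w_0(0)=-1$, and multiply by $\tau\mathfrak h(s)$. By (17), the functions $zp_1-w_0$ and $\bar zq_1-w_0$ lie in these two kernels. They equal $1$ at the origin and can be constructed on a larger bidisc. This gives the stated form.

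For (b), take $p_0=\mathfrak he^{-\varphi_s}X$, $q_0=0$ and $w_0(0)=0$. Then $w_0$ vanishes on $\bar z=0$, so we may choose $q_1=w_0/\bar z$. Hence $Q=O(|\kappa_s|\tau^{-2})$.

For (c), take $p_0=0$, $q_0=e^{\varphi_s}\bar Y$, $w_0(0)=0$ and $p_1=w_0/z$, and multiply by $\mathfrak h(s)/\kappa_s$. Hence $P=O(|\kappa_s|^{-1}\tau^{-2})$.

Since $|\kappa_s|^{\pm1}\le C\tau$, the proof is complete. ∎

**Proposition 11.** *If $mN<\Phi<(m+1)N$, then (11) holds with some weight.*

*Proof.* Suppose not. Then for resonant $\tau\to+\infty$ there are compactly supported $u\in\operatorname{Dom}H$ with
$$
\|e^{-\tau x}u\|=1,\qquad \|e^{-\tau x}(H-E)u\|\le e^{-\tau}.
$$
Let $\|\cdot\|_\rho$ be the $L^2$ norm over $\{d>\rho\}$. Constants below may depend on $\rho$.

*Step 1: splitting into two waves.* On $\mathbb C\setminus S$, the operator $\tau^{-2}e^{-\tau x}(H-E)e^{\tau x}$ is semiclassical with parameter $1/\tau$. Its principal symbol $(\xi_1-i)^2+\xi_2^2$ vanishes only at $\xi=(0,\pm1)$.

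We use the standard elliptic estimate (Ref. 24, Appendix E). If a compactly supported semiclassical operator $\mathcal A$ of order zero is microsupported where a semiclassical differential operator $\mathcal L$ is elliptic, then
$$
\|\mathcal Av\|\le C\|\zeta\mathcal Lv\|+O(\tau^{-\infty})\|\zeta v\|
$$
for a slightly larger spatial cutoff $\zeta$. Such estimates are uniform over the cells and can be summed in squares.

Let $\chi(\xi)$ be smooth, equal to $1$ near $(0,1)$, and supported within distance $\frac12$ of that point. Patch the multipliers $\chi(\pm\xi)$ with a periodic, locally finite partition of unity on $\mathbb C\setminus S$. This gives properly supported operators $\mathcal A_\pm$, which we choose to commute with the magnetic translations. Define
$$
f=e^{-i\tau y}\mathcal A_+(e^{-\tau x}u),\qquad g=t^{-1}e^{i\tau y}\mathcal A_-(e^{-\tau x}u),\qquad \mathcal N(\rho)=\|f\|_\rho+\|g\|_\rho .
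$$
Then $\mathcal N(\rho)\le C\tau^{4m}$.

Both $I-\mathcal A_+-\mathcal A_-$ and the commutators of $\mathcal A_\pm$ with our operator are microsupported in its elliptic set. Hence, modulo $O(\tau^{-\infty})$ in every norm $\|\cdot\|_\rho$,
$$
e^{-\tau x}u=e^{i\tau y}f+te^{-i\tau y}g,\qquad (D+\tau)\bar Df=h_0f,\qquad(\bar D+\tau)Dg=(h_0-\tfrac b2)g .
$$
The functions $f,g$ are microlocalized in $|\xi|\le\frac12$, where $1+D/\tau$ and $1+\bar D/\tau$ are elliptic. Therefore
$$
\|\bar Df\|_{\rho/4}+\|Dg\|_{\rho/4}\le C\mathcal E,\qquad \mathcal E=\tau^{-1}\mathcal N(\rho/8)+\tau^{-J}, \tag{19}
$$
for any fixed $J$.

*Step 2: relations at the vortices.* Fix a small $\rho$. Let $\eta$ be a radial cutoff equal to $1$ for $r\le\rho/4$ and to $0$ for $r\ge\rho/3$. In the local gauge put
$$
F=z^{-m}e^\varphi f,\qquad G=z^{m+1}e^{-\varphi}\bar g,\qquad [U]=-\frac1\pi\int U\,\bar\partial\eta .
$$
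Take $\Psi$ from Lemma 10, with a sufficiently high order of accuracy. Since $u$ and $\eta\Psi$ lie in $\operatorname{Dom}H$, selfadjointness shows that $\int e^{-\tau s}u\,\overline{[H,\eta]\Psi}$ is negligible.

On the support of $\nabla\eta$ we have $e^{-\tau s}u=e^{\tau z}f+t\bar\omega_se^{\tau\bar z}g$, up to a negligible error. Also
$$
[H,\eta]=-4(\bar\partial\eta\,D+\partial\eta\,\bar D)-\Delta\eta .
$$
Terms containing $e^{\pm2i\tau y}$ are negligible by the microlocalization of $f$ and $g$. After division by $4\tau t$ we are left with
$$
\Big|\int f\,\bar Q\,\bar\partial\eta+\bar\omega_s\int g\,\bar P\,\partial\eta\Big|\le C\big(1+\|P\|_{C^1}+\|Q\|_{C^1}\big)\,\varepsilon_s .
$$
Here $\varepsilon_s$ is $\tau^{-1}$ times the norm of $(f,g)$ on the annulus, plus the negligible local errors. Thus $\|\varepsilon\|_{\ell^2}\le C\mathcal E$.

Cases (b) and (c) give
$$
|[GX]|\le C\varepsilon_s\sup|X|,\qquad |[FY]|\le C\varepsilon_s\sup|Y|. \tag{20}
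$$
Case (a), combined with (20), gives
$$
\big|\kappa_s[F/z]+\bar\omega_s\overline{[G/z]}\big|\le C(1+|\kappa_s|)\,\varepsilon_s. \tag{21}
$$

*Step 3: filling the holes.* For $U=F$ or $G$, let
$$
C_U(\zeta)=\frac1\pi\int\frac{U\,\bar\partial\eta}{\zeta-z}\,d^2z .
$$
Then $\bar\partial C_U=U\bar\partial\eta$ and $C_U(0)=[U/z]$. By (20), $|C_U|\le C\varepsilon_s$ for $|\zeta|\ge2\rho$. Take a cutoff $\eta_1$ equal to $1$ for $r\le2\rho$ and to $0$ for $r\ge3\rho$, and put $U^\sharp=(1-\eta)U+\eta_1C_U$. This function is holomorphic near the origin, and
$$
\bar\partial U^\sharp=(1-\eta)\bar\partial U+C_U\bar\partial\eta_1. \tag{22}
$$
Replacing $F,G$ by $F^\sharp,G^\sharp$ at every vortex produces functions $f^\sharp,g^\sharp$ that agree with $f,g$ on $\{d>3\rho\}$.

*Step 4: lowering the flux.* The potential $\varphi'=\varphi-m\psi$ has the same solenoids as $\varphi$, and its flux is $\Phi-mN\in(0,N)$. Let $\sigma=\Sigma e^{-\psi}$, and put
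$$
f'=\sigma^{-m}f^\sharp,\qquad g'=\pm\bar\sigma^{m}g^\sharp,
$$
where $\pm$ is the common sign of the $\kappa_s$. The operators belonging to $\varphi'$ satisfy $\bar D'f'=\sigma^{-m}\bar Df^\sharp$ and $D'g'=\pm\bar\sigma^mDg^\sharp$. By (19) and (22),
$$
\|\bar D'f'\|+\|D'g'\|\le C\mathcal E .
$$
Write $\sigma_s=\partial\sigma(s)$, whose modulus is positive and periodic. The boundary values of Lemma 4 are
$$
f'_s=\sigma_s^{-m}[F/z],\qquad g'_s=\pm\bar\sigma_s^{m}\,\overline{[G/z]} .
$$
By (21), Lemma 6 applies with $\lambda_s=|\kappa_s||\sigma_s|^{2m}$, with $\bar\omega_s$ in place of $\omega_s$, with $M=C\tau^{1-2\delta}$, and with $\|e\|\le CM^{1/2}\mathcal E$. It gives $\mathcal N(3\rho)\le CM\mathcal E$, that is,
$$
\mathcal N(3\rho)\le C\tau^{-2\delta}\mathcal N(\rho/8)+C\tau^{1-J}.
$$
This holds for all small $\rho$ and all $J$. Iterating it and using $\mathcal N\le C\tau^{4m}$, we find that $\mathcal N(\rho)=O(\tau^{-\infty})$ for every $\rho>0$.

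*Step 5: the discs.* We now know that $\|e^{-\tau x}u\|_\rho=O(\tau^{-\infty})$. By the Caccioppoli inequality the same holds for $e^{-\tau x}\nabla_Au$. So $u_1=\sum_s\eta_0(\cdot-s)\,u$ satisfies
$$
\|e^{-\tau x}u_1\|\to1,\qquad \|e^{-\tau x}H_0u_1\|=O(1).
$$
Change $b$ outside the discs of radius $3\rho_0$ so that the flux becomes $N/2$. Inside each disc this amounts to a gauge transformation. Proposition 7, with $-\tau$ in place of $\tau$, now gives $\tau^{2\delta}=O(1)$, a contradiction. ∎

## VII. Proof of the main results

*Proof of Theorem 1.* If $\Phi\notin N\mathbb Z$, parts (i) and (ii) follow from Proposition 8, combined with Corollary 9 and Proposition 11 respectively.

For rational $\Phi$, pass to a sublattice with integer flux. The magnetic translations then commute, and $H$ is a direct integral over the quasimomentum $k$. The fibres form an analytic family of type (B) with compact resolvent. Such a direct integral has no singular continuous spectrum. Moreover, each of its eigenvalues is an eigenvalue of every fibre, including those with complex $k$ [12, 25, 26]. This proves (iii).

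It remains to treat $\Phi=(m+1)N$ with $m\ge0$, since (4) reduces $\Phi=0$ to $\Phi=N$. Suppose that $E$ is an eigenvalue. The flux is an integer. By the preceding paragraph, for all real $k$ and $\tau$ there is a nonzero solution of $(H-E)u=0$, locally in $\operatorname{Dom}H$, such that $e^{\tau x}u$ is a magnetic Bloch function with quasimomentum $k$.

We repeat the proof of Proposition 7 (if $m=0$) or of Proposition 11 (if $m\ge1$) for these functions, taking integrals and sums over one cell. For resonant $\tau$ the function $e^{i\tau y}$ is periodic. The two functions to which Lemma 6 is applied are therefore Bloch functions for a field of flux $N$. They have a common quasimomentum $k'$, which differs from $k$ by a constant.

The only ingredient that needs a new proof is Lemma 5, for flux $N$ and quasimomentum $k'$. By (2) and compactness on the torus, it suffices to show that $D$ and $\bar D$ have no kernel in the form domain. If $Dv=0$, then $e^{-\varphi}\bar v$ is entire by (5) and tends to zero at infinity, so $v=0$. If $\bar Dv=0$, then $e^\varphi v/\Sigma$ is entire and bounded, so $v$ is a multiple of $e^{-\varphi}\Sigma$. This function has one particular quasimomentum, and we choose $k'$ different from it. The two proofs then give $u=0$ for large resonant $|\tau|$, a contradiction. ∎

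*Proof of Corollary 2.* By (4) and Theorem 1(i) we may assume $\Phi>N$. Induction in (6) shows that $W_j+E$ remains bounded, with all spatial derivatives, as $|E|\to\infty$. The hypotheses of Theorem 1(ii) therefore hold for large $|E|$. For rational $\Phi$, finiteness follows from (iii).

Each $W_j(s)$ is a rational function of $E$ that is not identically zero. Only finitely many $E$ thus violate the nonvanishing condition. For $N=1$ the sign condition is automatic. ∎

*Proof of Corollary 3.* Here $W_j=(2j+1)b-E$, so Theorem 1 excludes every energy that is not listed. Conversely, let $(j+1)N<\Phi$ and put
$$
u=D^j\big(e^{-\varphi}\Sigma^{j+1}\big),
$$
following the creation operator method of Ref. 10. By (1), $H_0D=D(H_0+2b)$ on $\mathbb C\setminus S$, so $H_0u=(2j+1)bu$ there. Near a vortex, $u$ is $r^{-\alpha}z$ times a smooth function that does not vanish at the vortex. The function $e^{-\varphi}\Sigma^{j+1}$ has Gaussian decay. By the Cauchy estimates, so do the norms of $u$ and $\nabla_Au$ over the cells. Thus $u$ is an eigenfunction. The statements about $H^\pm$ follow from (3). ∎

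## VIII. Concluding remarks

The solenoids are essential for Corollary 2, since the Landau Hamiltonian has infinitely many eigenvalues. Two questions are left open. For irrational flux we have not determined whether the continuous spectrum is absolutely continuous or singular. We also do not know whether the sign condition in Theorem 1(ii) can be dropped. If it can, the set of eigenvalues in Corollary 2 is finite for every $N$ and every flux.
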